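# A topological corner term in the Szegő asymptotics of the planar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wiener–Hopf operator that describes a two-dimensional free Fermi gas with Fermi sea $\Gamma$, cut off sharply to a dilated polygon $L\Lambda$. Tam, Claassen and Kane predicted that its charge-weighted entanglement entropy has a corner term of order $(\log L)^2$, with a universal coefficient proportional to the Euler characteristic $\chi(\Gamma)$. We prove this law for polygons whose edges have two directions: the entropy is $\chi(\Gamma)\chi(\Lambda)(\log L)^2/2\pi^2$ to leading order. It follows from a uniform asymptotic formula for the odd part of the counting statistics. The known trace formula for these operators has remainder $o(L\log L)$.

## 1 Introduction

For bounded sets $\Gamma,\Lambda\subset\mathbb R^2$ and large $L$, we study the operator on $L^2(\mathbb R^2)$ given by
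$$T_L=1_{L\Lambda}P\,1_{L\Lambda},\qquad P=1_\Gamma(D),\qquad D=-i\nabla .$$
It is the one-particle density matrix, in the region $L\Lambda$, of free fermions filling the Fermi sea $\Gamma$.

The first two terms of $\operatorname{tr}f(T_L)$ have orders $L^2$ and $L\log L$. Both vanish when $f(0)=0$ and $f(1-t)=-f(t)$. An example is
$$g(t)=t(1-t)\log\frac{1-t}{t},$$
for which $\operatorname{tr}g(T_L)$ is the *charge-weighted entanglement entropy* of Tam, Claassen and Kane (2022). They predicted that, for regions meeting at a point, a combination of these entropies diverges as a universal multiple of $\chi(\Gamma)(\log L)^2$.

We prove this law for polygons with two edge directions (§2.2), starting from a result on Fredholm determinants (§2.1). This covers T-shaped junctions of three regions. It does not cover junctions with three edge directions, or the three-dimensional prediction in the same paper.

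The proof (outlined in §3.1) smooths $1_{L\Lambda}$ on a growing scale $w$. Near a straight edge the smoothed function depends on one variable, so it commutes with its Wiener–Hopf factors. This leaves only those points of $\partial\Gamma$ where the normal is parallel to the edge. There a reflection symmetry and a second factorisation give an exactly computable contribution. Its sign is that of the curvature, so summing over these points produces $\chi(\Gamma)$.

**Related Szegő-type theorems.** The two-term formula for $\operatorname{tr}f(T_L)$ in higher dimensions was conjectured by Widom (1982) and proved by Sobolev (2013, 2015). Gioev and Klich (2006) connected it with entanglement, and Leschke, Sobolev and Spitzer (2014) extended it to entropy functions. Corner terms are known for smooth symbols (Pfirsch, 2018), and a lower-order logarithmic term is known for a symbol with a point singularity (Bollmann, 2025). Kulikov and Dam Larsen (2026) compute $\operatorname{tr}T_L^2$ exactly when both sets are unions of boxes. We know of no earlier rigorous corner term for a curved Fermi surface.

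**Related results on Fermi sea topology.** Tam, Claassen and Kane use the replica method. They keep only the third cumulant of the particle number, on the basis of power counting, and test the outcome numerically. Tam and Kane (2024) derive the underlying identity for density correlations at small momenta by triangulating $\Gamma$. A sharp cut involves all momenta, and the entropy involves all odd cumulants, so that identity does not determine the entropy.

**Related methods.** Oldfield (2015) used the approximate commutativity of smoothed indicator functions near a boundary, and our Lemma 4.1 is a variant of the trace norm bounds of Oldfield (2015) and Sobolev (2013). Factorisation in determinant asymptotics is classical (Basor and Helton, 1980). We also adapt the comparison of reproducing kernels in Lubinsky (2009), the translation argument of Savaré (1998), and the methods of Mourre (1981) and Combes and Thomas (1973).

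**Notation.** Positions are $z=(x,y)$ and momenta are $k=(\xi,\eta)$. We write $\hat f(k)=\int e^{-ik\cdot z}f\,dz$ and call $\operatorname{supp}\hat f$ the spectrum of $f$. Functions of $k$ act as Fourier multipliers. We put $\langle z\rangle=(1+|z|^2)^{1/2}$, $P^\perp=1-P$, $A^\phi=e^{\phi/2}Ae^{-\phi/2}$ and $\mathcal L=\log L$. Schatten norms of operators are written $\|\cdot\|_p$.

## 2 Statement of results

### 2.1 Counting statistics

**Condition 2.1.** We assume the following.

- $\Lambda$ is a bounded open set whose boundary is a finite disjoint union of simple closed polygons. Its edges have only two directions, and no two edges lie on one line.
- $\Gamma$ is the closure of a bounded open set with $C^\infty$ boundary.
- For each of the two edge directions $\mathbf e$, the critical points of $k\mapsto\mathbf e\cdot k$ on $\partial\Gamma$ are non-degenerate. Critical points with the same critical value have the same outward normal.

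For example, $\Lambda$ may be any parallelogram and $\Gamma$ a disc or an annulus. Neither set need be convex or connected.

The logarithmic moment generating function of the particle number in $L\Lambda$ is $\log\det(1+(e^\lambda-1)T_L)$. Twice its odd part, with the mean removed, is
$$\mathcal D_L(\lambda)=\operatorname{tr}f_\lambda(T_L),\qquad f_\lambda(t)=\log\frac{1+(e^{\lambda}-1)t}{1+(e^{-\lambda}-1)t}-2\lambda t .$$

**Theorem 2.2.** *Under Condition 2.1 there is a constant $C$ such that, for all $\lambda\in\mathbb R$ and $L\ge3$,*
$$\Bigl|\mathcal D_L(\lambda)-\frac{\chi(\Gamma)\chi(\Lambda)}{2\pi^4}\,\lambda^3(\log L)^2\Bigr|\le C\lambda^2e^{3|\lambda|/4}(\log L)^{7/4}.$$

The proof occupies §3. Covering $L\Lambda$ by unit squares gives $\operatorname{tr}T_L^{1/2}=\|1_{L\Lambda}P\|_1\le CL^2$. Elementary bounds on $f_\lambda$ then give
$$\operatorname{tr}|f_\lambda(T_L)|\le CL^2\min(|\lambda|^3,e^{|\lambda|/2}).\tag{2.1}$$
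The bound $CL^2|\lambda|^3$ also holds for complex $|\lambda|\le1$, where $\mathcal D_L$ is holomorphic.

### 2.2 Charge-weighted entropy

Let $\varrho$ be the reduced state in $L\Lambda$ and $Q$ the particle number there. The charge-weighted entropy is
$$S^Q(L\Lambda)=-\operatorname{Tr}[(Q-\langle Q\rangle)\varrho\log\varrho]=\operatorname{tr}g(T_L).$$

**Corollary 2.3.** *Under Condition 2.1, as $L\to\infty$,*
$$S^Q(L\Lambda)=\frac{\chi(\Gamma)\chi(\Lambda)}{2\pi^2}(\log L)^2+O\bigl((\log L)^{7/4}\log\log L\bigr).$$

**Remark 2.4.** Since $S^Q$ changes sign under complementation, the charge-weighted mutual information of $A$, $B$ and the complement of $A\cup B$ is $\mathcal I_3^Q=2(S^Q(A)+S^Q(B)-S^Q(A\cup B))$. For two dilated rectangles with a common side we obtain
$$\mathcal I_3^Q=\frac{\chi(\Gamma)}{\pi^2}(\log L)^2+o\bigl((\log L)^2\bigr).$$
There are two junctions with two corners each, so the coefficient per corner is $\chi(\Gamma)/4\pi^2$. This agrees with the coefficient $3\chi(\Gamma)/4\pi^2$ that Tam, Claassen and Kane predict for a generic junction, which has three corners.

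*Proof of Corollary 2.3.* With $\epsilon=\log((1-t)/t)$ we have
$$\partial_\lambda f_\lambda(t)=\frac{(\cosh\lambda-1)\sinh\epsilon}{(1+\cosh\epsilon)(\cosh\lambda+\cosh\epsilon)},\qquad\int_0^\infty\frac{\sinh\epsilon\,d\lambda}{\cosh\lambda+\cosh\epsilon}=\epsilon .$$
Hence $g=\int_0^\infty\partial_\lambda f_\lambda\,(4\sinh^2(\lambda/2))^{-1}d\lambda$. Integrating by parts, and using (2.1) to exchange trace and integral,
$$S^Q(L\Lambda)=\int_0^\infty\mathcal D_L(\lambda)m(\lambda)\,d\lambda,\qquad m(\lambda)=\frac{\cosh(\lambda/2)}{4\sinh^3(\lambda/2)},\qquad\int_0^\infty\lambda^3m\,d\lambda=\pi^2 .$$

Let $\lambda^2R(\lambda)$ be the remainder in Theorem 2.2. Its contribution from $\lambda\ge1/\mathcal L$ is $O(\mathcal L^{7/4}\log\mathcal L)$.

In the unit disc $R$ is holomorphic, with $R(0)=0$ and $|R|\le CL^2$. On the real diameter $|R|\le C\mathcal L^{7/4}$. In either half-disc, the arc has harmonic measure $O(|\lambda|)$ as seen from $\lambda$. The two-constants theorem therefore gives $|R|\le C\mathcal L^{7/4}$ for $|\lambda|\le1/\mathcal L$, and Schwarz's lemma improves this to $C|\lambda|\mathcal L^{11/4}$. So the range $\lambda\le1/\mathcal L$ contributes $O(\mathcal L^{7/4})$. ∎

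## 3 Proof

### 3.1 Overview

After a linear change of variables, the edges are horizontal and vertical. By oddness and (2.1), we may assume that $L$ is large and $L^{-4}\le\lambda\le10\mathcal L$. Write $\Gamma=\{E\le0\}$, where $E$ is smooth, is constant outside a compact set, and vanishes only on $\partial\Gamma$, with $\nabla E\ne0$ there.

**Conventions.** Fix a small $\varepsilon>0$ and a large $C_0$, and put
$$\mu=C_0e^{\varepsilon\lambda},\quad\gamma=\lambda e^{5\lambda/8},\quad w_1=\mu^3,\quad w_2=\mu^3\mathcal L^{9/8},\quad w_3=L\mathcal L^{-9/8}.$$
We write $A\lesssim B$ or $A=O(B)$ for $|A|\le C\mu^nB$. Here $C$ is independent of $L,\lambda,w$, and $n$ is an absolute constant, *independent of $\varepsilon$*. In particular $\lambda\lesssim1$.

A quantity is *negligible* if it is at most $C_NL^{-N}$ for every $N$. The sign $\approx$ means equality up to a negligible error. Note that $e^{C\lambda}$ is at most a power of $L$.

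**Weighted projections.** For bounded real $\phi$, let $K_\phi=K(\Gamma,\phi)$ be the orthogonal projection onto $e^{\phi/2}\operatorname{Ran}P$. Then
$$K_\phi=(\Pi_\phi)^\phi,\qquad\Pi_\phi=(Pe^\phi P)^{-1}Pe^\phi=P+G_\phi,\qquad G_\phi=PG_\phi P^\perp .$$
If $|\phi|\le2\lambda$ and the oscillation of $\phi$ is at most $5\lambda/4$, then $\|G_\phi\|\le C\gamma$. This follows from $\|\Pi_\phi\|\le e^{5\lambda/8}$ for $\lambda\ge1$, and from the formula for $\Pi_\phi$ for $\lambda\le1$.

For integrable $\phi$, let $F(\phi)=\log\det(1+P(e^\phi-1)P)$. Its derivative in the direction $\psi$ is $\operatorname{tr}K_\phi\psi=\int K_\phi(z,z)\psi\,dz$. We set
$$S(\psi;u)=\operatorname{tr}(K_{\lambda u}+K_{-\lambda u}-2P)\psi .$$

**Smoothing.** Choose a real even $\rho$ with $\int|\rho|\le1.1$. We require $\hat\rho$ to be of Gevrey order $21/20$, supported in $[-1,1]$, and equal to $1$ near $0$. To construct it, start from a probability density $\rho_0$ whose transform is Gevrey and has this support. Then add $(1-\hat\rho_0)\vartheta(\cdot/t)$ to the transform, with $\vartheta$ a Gevrey cut-off and $t$ small.

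Put $\rho_w=w^{-1}\rho(\cdot/w)$, $H(t)=\int_{-\infty}^t\rho$ and $h(t)=-t\rho(t)$. The spectrum of $h$ avoids $0$. The functions $\rho$, $h$, and the positive and negative frequency parts of $h$ are bounded by $C\exp(-|t|^{9/10})$.

Let $u_0=1_{L\Lambda}$ and $u_w=(\rho_w\otimes\rho_w)*u_0$. Every indicator function smoothed in this way takes values in $[-0.105,1.105]$, an interval of length less than $5/4$. We have
$$w\partial_wu_w=\sum_e\psi_e,$$
where the sum runs over the edges of $L\Lambda$. For a horizontal edge $I\times\{y_e\}$,
$$\psi_e=\pm(\rho_w*1_I)(x)\,h((y-y_e)/w),$$
with the plus sign if $L\Lambda$ lies above it. Vertical edges are treated by exchanging $x$ and $y$.

The theorem follows from four lemmas.

**Lemma 3.1.** *Let $Z$ be a fixed real Schwartz function with compact spectrum. For $w\ge w_1$ and $\zeta=Z((\cdot-z_0)/w)$, uniformly in $z_0$,*
$$S(\zeta;u_w)\lesssim\gamma\log(2+L/w).$$
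*The logarithm may be omitted if the spectrum of $Z$ avoids both axes.*

**Lemma 3.2.** *For $u^\tau=(1-\tau)u_0+\tau u_{w_1}$ with $0\le\tau\le1$, we have $S(u_{w_1}-u_0;u^\tau)\lesssim\gamma\mathcal L$.*

**Lemma 3.3.** *For $w_1\le w\le w_2$, we have $S(\psi_e;u_w)\lesssim\gamma w^{2/3}\mathcal L$.*

**Lemma 3.4.** *Let $n_e$ be the number of convex ends of $e$ minus the number of concave ends. For $w_2\le w\le w_3$,*
$$S(\psi_e;u_w)=-\frac{\chi(\Gamma)n_e}{8\pi^4}\lambda^2\log\frac Lw+O(\gamma).$$

*Proof of Theorem 2.2.* The integral of $u_w$ does not depend on $w$. For fixed $\lambda$ and $L$, (4.2) gives $|F(\pm\lambda u_w)\mp\lambda\operatorname{tr}Pu_w|\le C_\lambda\int u_w^2$, which tends to $0$ as $w\to\infty$. Therefore
$$\mathcal D_L(\lambda)=-\lambda\int_0^1S(u_{w_1}-u_0;u^\tau)\,d\tau-\lambda\sum_e\int_{w_1}^\infty S(\psi_e;u_w)\frac{dw}w .$$

Each $\psi_e$ is a superposition, of total mass at most $CL/w$, of the functions in Lemma 3.1 with $Z=\rho\otimes h$ or $h\otimes\rho$. So the range $w\ge w_3$ contributes $O(\lambda\gamma\mathcal L^{9/8}\log\mathcal L)$. The terms covered by Lemmas 3.2 and 3.3 contribute $O(\lambda\gamma\mathcal L^{7/4})$.

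Convex corners outnumber concave ones by $4\chi(\Lambda)$, so $\sum_en_e=8\chi(\Lambda)$. Also
$$\int_{w_2}^{w_3}\log\frac Lw\,\frac{dw}w=\tfrac12\mathcal L^2+O(\mathcal L\log\mathcal L).$$
Lemma 3.4 now gives the main term. Finally, choose $\varepsilon$ so that the factor $\mu^n$ in the remainder is at most $Ce^{\lambda/8}$. ∎

### 3.2 Step 1: Localised perturbations

*Proof of Lemma 3.1.* Put $\ell=w/\mu$ and $T=w\ell$. Let $\Theta$ be smooth and real, with $\Theta(t)+\Theta(-t)=1$ and $\Theta(t)=0$ for $t\ge1$. Let $X$ have Weyl symbol
$$a(z,k)=(2\pi)^{-2}\int e^{iq\cdot z}\hat\zeta(q)\,\Theta(T\Delta)\,dq,\qquad\Delta=E(k+q/2)-E(k-q/2).$$
Then $X+X^*=\zeta$. For $\phi=\pm\lambda u_w$ we have $\operatorname{tr}K_\phi X=\operatorname{tr}\Pi_\phi X^{-\phi}$. Differentiating $\operatorname{tr}PX^{-t\phi}$ in $t$ gives
$$\begin{aligned}\operatorname{tr}(K_\phi-P)X={}&-\tfrac12\operatorname{tr}[P,\phi]X-\tfrac12\int_0^1\operatorname{tr}[P,\phi](X^{-t\phi}-X)\,dt\\&+\operatorname{tr}G_\phi(X^{-\phi}-X)+\operatorname{tr}G_\phi P^\perp XP .\end{aligned}\tag{3.1}$$
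The first term cancels when the two signs are added.

The momentum kernel of $P^\perp XP$ vanishes unless both momenta lie in $\{|E|\le1/T\}$. There we may replace $\Theta$ by a compactly supported function and expand it as a Fourier integral. This gives
$$\|P^\perp XP\|_1\le C\,|\{|E|\le1/T\}|\int|\zeta|\lesssim1 .$$
Since $[P,\phi]$ and $G_\phi$ are off-diagonal with respect to $P$, it remains to bound the off-diagonal blocks of $X^{-t\phi}-X$.

Write $T\Theta'(T\Delta)=\int b(t/T)e^{it\Delta}dt$ with $b$ Schwartz. On the spectrum of $\zeta$ we have $\nabla_k\Delta=O(w^{-1})$ and $\Delta=q\cdot\nabla E+O(w^{-3})$, with constants independent of $\mu$. These bounds persist under $\partial_k$ and $w^{-1}\partial_q$. Integration by parts in $q$ yields
$$|\partial_z^\alpha\partial_k^\beta\nabla_ka|\le C_{\alpha\beta}\,w^{-|\alpha|}\ell^{|\beta|}\Psi,\qquad\Psi=\frac1w\int\langle t/T\rangle^{-2}\Bigl\langle\frac{z-z_0+t\nabla E(k)}w\Bigr\rangle^{-20}dt .$$
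Moreover, $\nabla_ka$ has compact support in $k$.

For $\alpha\ne0$ we have $|\partial^\alpha u_w|\le C_\alpha w^{-|\alpha|}\mathcal W$, where $\mathcal W=\sum_e\langle\operatorname{dist}(z,e)/w\rangle^{-10}$. Lemmas 4.1(ii) and 4.2 therefore bound the trace norms of the two blocks by
$$O\Bigl(\frac\lambda w\iint\langle\ell E(k)\rangle^{-4}\,\Psi\,\mathcal W\,dz\,dk\Bigr).\tag{3.2}$$

For every $k$ we have $\int\Psi\mathcal W\,dz\le CwT$. So momenta outside a fixed neighbourhood of $\partial\Gamma$ contribute $O(\lambda)$. For $k$ near $\partial\Gamma$, estimate the time that the line $z_0-t\nabla E$ spends near each edge. This gives
$$\int\Psi\mathcal W\,dz\le Cw^2\sum_{\partial\in\{\partial_\xi,\partial_\eta\}}\min\bigl(|\partial E|^{-1},\,1+L/w\bigr).$$
By Condition 2.1, $\partial_\xi E$ and $\partial_\eta E$ have only simple zeros on level curves of $E$ near $\partial\Gamma$. Hence (3.2) is $O(\lambda\log(2+L/w))$, which proves the first claim.

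Suppose that the spectrum of $Z$ avoids the axes, and that $k$ is near $\partial\Gamma$ with $|\partial_\xi E|$ or $|\partial_\eta E|$ below a small constant. Then $T|\Delta|>1$ on the spectrum of $\zeta$, so $\nabla_ka=0$. These momenta may be omitted from (3.2), and the logarithm disappears. ∎

### 3.3 Step 2: Comparison with a half-plane

The antiunitary map $v\mapsto\overline{v(-\cdot)}$ preserves $\operatorname{Ran}P$, so
$$K_{\phi(-\cdot)}(z,z)=K_\phi(-z,-z).\tag{3.3}$$
Using this and translations, we assume from now on that $e=I\times\{0\}$, that $I$ is centred at $0$, and that $L\Lambda$ lies above $e$. Put $f=\rho_w*1_I$. There are constants $d,R>0$ such that $L\Lambda\subset\{|x|\le RL/2\}$ and no other horizontal edge meets $\{|y|<dL\}$.

**Tangent points.** Let $k_j=(\xi_j,\eta_j)$ be the points of $\partial\Gamma$ with outward normal $(\nu_j,0)$, where $\nu_j=\pm1$. Put $\sigma_j=1$ if $\Gamma$ is convex at $k_j$, and $\sigma_j=-1$ otherwise. The Gauss map of $\partial\Gamma$ has degree $\chi(\Gamma)$, so
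$$\sum_j\sigma_j=2\chi(\Gamma).\tag{3.4}$$

Fix a small $r>0$, and let $U_j$ be the square of half-side $4r$ centred at $k_j$. In $U_j$ the set $\Gamma$ coincides with
$$\Gamma_j=\{\nu_j(\xi-\kappa_j(\eta))\le0\}.$$
We may arrange that $\kappa_j''\in C_c^\infty(\mathbb R)$, that $|\kappa_j'|\le d/32R$, and that $|\kappa_j-\xi_j|\le r/2$ for $|\eta-\eta_j|\le4r$.

**Cut-offs.** Let $0<\theta\le r$. Fix a smooth $s_0$ equal to $\operatorname{sgn}$ outside $(-1,1)$, and put $s_j(\eta)=-\sigma_js_0((\eta-\eta_j)/\theta)$. Using a fixed partition of unity, choose a real $s\in C_c^\infty(\mathbb R^2)$ such that

- $s=s_j$ on $U_j$;
- $s=-\operatorname{sgn}\partial_\eta E$ on a fixed neighbourhood of $\partial\Gamma\setminus\bigcup U_j$.

Let $c=\sum c_j$, where $c_j=\alpha_j(\xi)\beta_j(\eta)$. Here $\alpha_j$ is $1$ for $|\xi-\xi_j|\le r$ and $0$ for $|\xi-\xi_j|\ge2r$. Likewise $\beta_j$ is $1$ for $|\eta-\eta_j|\le2\theta$ and $0$ for $|\eta-\eta_j|\ge3\theta$. The derivatives of $s$ and $c$ are bounded, except that each $\partial_\eta$ costs $\theta^{-1}$ in the strips $|\eta-\eta_j|\le3\theta$.

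**Lemma 3.5.** *Let $M$ be a large constant and $w\theta\ge M$. Let $\psi=\omega(x)h(y/w)$, where $\omega$ has spectrum in $|\xi|\le\theta/Mw$. Suppose that $k\in\Gamma$, $k'\notin\Gamma$ and $k'-k\in\operatorname{supp}\hat\psi$. Then either both points lie in one rectangle $\{|\xi-\xi_j|\le r,\ |\eta-\eta_j|\le3\theta/2\}$, or*
$$s(k)=s(k')=-\operatorname{sgn}(\eta'-\eta).$$

*Proof.* The segment $[k,k']$ meets $\partial\Gamma$ and has length at most $2/w$. If the first alternative fails, then $s=-\operatorname{sgn}\partial_\eta E$ and $|\partial_\eta E|\ge\theta/C$ on the segment. Now $|\eta'-\eta|\ge1/Cw$ and $|\xi'-\xi|\le\theta/Mw$. So $E(k')-E(k)$, which is positive, has the sign of $(\eta'-\eta)\partial_\eta E$. ∎

We write $\psi_\pm$ for the parts of such a $\psi$ with spectrum in $\pm\eta>0$.

**An outward field.** By the last part of Condition 2.1, we can choose $V_1\in C_c^\infty(\mathbb R)$ equal to $\nu_j$ for $|\xi-\xi_j|\le r$. Let $V_2$ be a large multiple of $\partial_\eta E$, cut off to a thin neighbourhood of $\partial\Gamma\setminus\bigcup U_j$. Then $V=(V_1(\xi),V_2(k))$ points strictly outwards on $\partial\Gamma$. Also, $V_2$ vanishes on a fixed neighbourhood of $\operatorname{supp}c\cup\operatorname{supp}\nabla s$.

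**Lemma 3.6.** *Let $w,a\ge1$ and $z_0=(x_0,0)$, and put*
$$m=\min\Bigl(1,\frac{w^2+|z-z_0|^2}{a^2}\Bigr),\qquad B_1=1+(x-x_0)^2+\frac{y^2}{w^2},\qquad B_2=yV_2(D).$$
*Let $u^h$ be a convex combination of $1_{y>0}$ and $H(y/w)$, and let $\phi_h=\pm\lambda u^h$. If $|\phi-\phi_h|\le C\lambda m$, then*
$$\int m\,(|K_\phi v|^2+|v|^2)\lesssim e^{5\lambda/8}\,b(a)\sum_i\|B_iv\|^2,\qquad b(a)=\min(1,\,a^{-1}+w^2a^{-2}).$$

*Proof.* We may assume that $a$ exceeds a large multiple of $\mu$, since otherwise the claim is trivial. Let $\Gamma(t)$ be the image of $\Gamma$ under the flow of $V$. For small $t<t'$, the set $\Gamma(t')$ contains a $(t'-t)/C$-neighbourhood of $\Gamma(t)$.

The flow is implemented by $e^{it\mathcal A}$, where
$$\mathcal A=\tfrac12\bigl((z-z_0)\cdot V(D)+V(D)\cdot(z-z_0)\bigr),\qquad\|\mathcal Av\|\le C\sum_i\|B_iv\| .$$
The terms involving $V_1$ commute with $\phi_h$, and $|y|\,|u^h(y)-u^h(y')|\le C|y-y'|$. Schur's test at fixed $\xi$ therefore gives $\|\mathcal A^{\phi_h}-\mathcal A\|\le C\gamma$. By Lemma 4.3(iii),
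$$\langle v,(K(\Gamma(t),\phi_h)-K(\Gamma(-t),\phi_h))v\rangle\lesssim t\,e^{5\lambda/8}\sum_i\|B_iv\|^2.\tag{3.5}$$

We next transfer this bound to $\phi$. Let $M_0=(\operatorname{sinc}(C_1x)\operatorname{sinc}(C_1y))^2$, with $C_1$ so large that $M_0\le\exp(-\min(1,|z|^2))$. Take $n=\lceil C\lambda\rceil$ and
$$M_1=e^{-nw^2/a^2}M_0((z-z_0)/a)^n .$$
The spectrum of $M_1$ lies in a disc $\mathbb B$ of radius $C'n/a$, and $0\le M_1\le e^{-nm}$.

Let $(\phi',\phi'')$ be $(\phi,\phi_h)$ in either order, and put $M_2=e^{(\phi'-\phi'')/2}M_1$. Then $0\le M_2\le1$ and $1-M_2\lesssim w^2a^{-2}B_1$. For any set $\Sigma$, multiplication by $M_2$ maps the range of $K(\Sigma,\phi'')$ into that of $K(\Sigma+\mathbb B,\phi')$. Use $\tilde v=M_2K(\Sigma,\phi'')v$ in the inequality $\|Kv\|^2\ge2\operatorname{Re}\langle v,\tilde v\rangle-\|\tilde v\|^2$, valid for $\tilde v\in\operatorname{Ran}K$. We obtain
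$$\|K(\Sigma+\mathbb B,\phi')v\|^2\ge\|K(\Sigma,\phi'')v\|^2-2\|(1-M_2)v\|\,\|v\| .$$

Together with (3.5), this shows that for $t=C/a$,
$$\langle v,(K(\Gamma(t),\phi)-K(\Gamma(-t),\phi))v\rangle\lesssim e^{5\lambda/8}(a^{-1}+w^2a^{-2})\sum_i\|B_iv\|^2 .$$
Apply Lemma 4.3(ii) and average over $|q|\le1/a$. The average of $|e^{iq\cdot(z-z_0)}-1|^2$ is comparable to $\min(1,|z-z_0|^2/a^2)$, so the claim follows. ∎

In the applications we take $a(x_0)=\max(1,\operatorname{dist}(x_0,\mathbb R\setminus I))$. Then $|u_w-H(y/w)|\le Cm$ and $|u_0-1_{y>0}|\le Cm$.

We will also use a symmetry. The kernel diagonal $K_{\lambda u^h}(z,z)$ depends only on $y$, and $u^h(-y)=1-u^h(y)$. By (3.3),
$$S(\psi;u^h)=0\quad\text{whenever }\psi\text{ is odd in }y.\tag{3.6}$$

### 3.4 Step 3: Small scales

*Proof of Lemma 3.2.* Here $w=w_1\lesssim1$. Let $B$ be a unit square with centre $z_B=(x_0,y_0)$, and let $K=K_\phi$, where the oscillation of $\phi$ is at most $5\lambda/4$.

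Choose $\vartheta\in C_c^\infty$ equal to $1$ on $\Gamma$, and put $A_0=1_B\vartheta(D)^\phi$. Then $A_0K=1_BK$, and the $n$th singular value of $A_0\langle z-z_B\rangle^2$ is at most $C_Ne^\lambda n^{-N}$. Let $Q_0$ project onto its first $\lceil\mu\rceil$ left singular vectors. The operator $A=Q_01_B+(1-Q_0)A_0$ satisfies
$$K1_B=KA^*,\qquad\|\langle z-z_B\rangle^2A^*\|_2\lesssim1 .$$
In particular $\|K1_B\|_2\lesssim1$. Under the hypotheses of Lemma 3.6, we also get $\|m^{1/2}K1_B\|_2^2\lesssim e^{5\lambda/8}\langle y_0\rangle^4b(a)$.

Along a path $\phi+t\delta$, formula (4.2) gives
$$\partial_tK(z,z)=\delta(z)K(z,z)-\int\delta(z')|K(z,z')|^2dz' .$$
Take $\phi=\pm\lambda u^\tau$ and $u^h=(1-\tau)1_{y>0}+\tau H(y/w)$. Interpolating linearly to $0$ and to $\phi_h$ gives
$$\int_B|(K_\phi-P)(z,z)|\,dz\lesssim\lambda,\qquad\int_B|(K_\phi-K_{\phi_h})(z,z)|\,dz\lesssim\gamma\langle y_0\rangle^4b(a(x_0)).$$

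The function $u_w-u_0$ is a sum of edge terms, such as $1_I(x)(H(y/w)-1_{y>0})$, and corner terms that decay rapidly on the scale $w$. By the first bound, the corner terms contribute $O(\lambda)$. For each edge term, use (3.6) and sum the second bound over unit squares. The result is $O(\gamma\mathcal L)$. ∎

*Proof of Lemma 3.3.* Take $\theta=rw^{-1/2}$ and $b_0=Mw/\theta$. Let $I'$ be $I$ shortened by $w^{5/3}$ at each end, and put $\omega=\rho_{b_0}*1_{I'}$.

We have $f-\omega=\rho_w*(1_I-\omega)$ and $\int|1_I-\omega|\le Cw^{5/3}$. By Lemma 3.1, replacing $\psi_e$ by $\psi=\omega(x)h(y/w)$ costs $O(\gamma w^{2/3}\mathcal L)$.

Put
$$c_\pm=\tfrac12(1-c)(1\pm s),\qquad X=\tfrac12\sum_\pm(\psi_\pm c_\pm+c_\pm\psi_\pm).$$
Then $X+X^*=\psi-\frac12(\psi c+c\psi)$, and Lemma 3.5 gives $P^\perp XP=0$. Hence $\operatorname{tr}K_\phi X^\phi=\operatorname{tr}\Pi_\phi X=\operatorname{tr}PX$, so
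$$\operatorname{tr}K_\phi\psi=2\operatorname{Re}\operatorname{tr}PX+\operatorname{Re}\operatorname{tr}K_\phi Y_\phi,\qquad Y_\phi=\psi c-2(X^\phi-X).$$
We compare $\phi=\pm\lambda u_w$ with $\phi_h=\pm\lambda H(y/w)$.

By Lemma 4.2, $Y_\phi$ is a sum of operators with amplitudes
$$\psi(z)c(k),\qquad\psi_\pm(z)\,\Phi_\phi\cdot\nabla c_\pm(k),\qquad\psi_\pm(z')\,\Phi_\phi\cdot\nabla c_\pm(k).$$
We apply Lemma 4.1 with scales $(1,1/\theta)$. Note that $\int|c|\le C\theta$ and $\int|\nabla c_\pm|\le C$, and similarly for the scaled derivatives.

The function $\psi_\pm$ decays rapidly away from $I'\times\{0\}$, on the scale $b_0\le Cw^{3/2}$. The derivatives of $u_w-H(y/w)$ decay rapidly, on the scale $w$, away from a set at distance at least $w^{5/3}$ from $I'\times\{0\}$. Consequently $\|Y_\phi-Y_{\phi_h}\|_1\lesssim\lambda$.

Now write $Y_{\phi_h}=\int\vartheta(x-x_0)Y_{\phi_h}dx_0$, where $\vartheta$ is Schwartz with integral $1$ and sufficiently small spectrum. Lemma 4.1 gives
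$$\|B_i\vartheta(x-x_0)Y_{\phi_h}B_j^*\|_1\lesssim(w\theta+\lambda)\,\langle\operatorname{dist}(x_0,I')/b_0\rangle^{-20}.$$
For factors $B_2$ we use part (iii) of that lemma. It applies because $V_2$ vanishes near the momentum support of the amplitudes, and $\Phi_{\phi_h}$ does not depend on $x,x'$. It gains a derivative in $y$, of size $O(1/w)$, which compensates for the factor $y$.

Lemmas 3.6 and 4.3(i) now give
$$\operatorname{tr}(K_\phi-K_{\phi_h})Y_{\phi_h}\lesssim\gamma w^{1/2}\int\langle\operatorname{dist}(x_0,I')/b_0\rangle^{-20}\,b(a(x_0))\,dx_0\lesssim\gamma w^{1/2}(\mathcal L+w^{1/3}).$$
Since $w^{1/6}\lesssim\mathcal L$ in this range, (3.6) completes the proof. ∎

### 3.5 Step 4: Intermediate scales

*Proof of Lemma 3.4.* Take $\theta=r$ and $\omega=\rho_{Mw/r}*1_I$. The function $(f-\omega)(x)h(y/w)$ is a difference of two functions as in Lemma 3.1, with
$$Z=(H(x)-H(rx/M))\,h(y).$$
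The spectrum of $Z$ avoids both axes. At a cost $O(\gamma)$, we may therefore replace $\psi_e$ by $\psi=\omega(x)h(y/w)$.

**Part 1: The model potential.** In the strip $|y|<dL$ we have $u_0=p(x)+\frac121_I(x)\operatorname{sgn}y$. Here $p$ is a compactly supported step function, equal to $\frac12$ on $I$. Just beyond an end of $I$, it equals $0$ if that end is convex and $1$ if it is concave. Put
$$p_w=\rho_w*p,\qquad J=f(x)\bigl(H(y/w)-\tfrac12\bigr),\qquad u^e=p_w+J .$$
Since $w\le w_3$, the difference $u_w-u^e$ is negligible outside
$$\mathcal R=\{|x|\le RL,\ |y|\ge dL/2\}.$$
Both $J$ and $\psi$ are odd under $z\mapsto-z$, so (3.3) gives
$$S(\psi;J)=0.\tag{3.7}$$

**Part 2: Localisation in momentum.** Put $\tilde\psi=\psi_+-\psi_-$, which is purely imaginary, and
$$X=\tfrac12\psi+\tfrac14(\tilde\psi s+s\tilde\psi),\qquad W(\phi)=\operatorname{tr}K_\phi X .$$
Then $\operatorname{tr}K_\phi\psi=2\operatorname{Re}W(\phi)$. Define $X_j$ in the same way with $s_j$ in place of $s$. It commutes with all functions of $x$. Let $P_j,K_j,\Pi_j,G_j$ be the operators associated with $\Gamma_j$.

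Below, $\phi$ is $\pm\lambda$ times a convex combination of $u_w$, $u^e$ and $J$, so Lemma 4.4 applies. Each trace that we discard contains a factor $X$ or $X_j$ and a compact momentum cut-off. The remark after that lemma shows that negligibility in operator norm then suffices.

Cover $\Gamma\cap\operatorname{supp}(1-c)$ by finitely many small discs $\Omega$, each of one of two kinds.

- A neighbourhood of $\Omega$ lies inside $\Gamma$. Then $P^\perp X^{-\phi}1_\Omega\approx0$.
- We have $s=\pm1$ near $\Omega$, and $\Omega$ avoids the rectangles of Lemma 3.5. Then $X^{-\phi}1_\Omega\approx\psi_\pm1_\Omega$, and $P^\perp\psi_\pm1_\Omega P=0$ by that lemma.

Thus $P^\perp X^{-\phi}(1-c)P\approx0$. On $\operatorname{supp}c_j$ we may replace $s$ by $s_j$ and $\Gamma$ by $\Gamma_j$. Therefore
$$W(\phi)\approx\operatorname{tr}PX^{-\phi}+\sum_j\operatorname{tr}G_jX_j^{-\phi}c_j.\tag{3.8}$$

**Part 3: Removal of the other horizontal edges.** We claim that
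$$W(\pm\lambda u_w)-W(\pm\lambda u^e)\lesssim\lambda.\tag{3.9}$$
The $j$th term of (3.8) equals $\operatorname{tr}K_jX_jc_j^\phi-\operatorname{tr}P_jX_j^{-\phi}c_j$. The functions $\psi_\pm$ are concentrated near $e$, and the kernels of $s,s_j,c_j$ decay rapidly off the diagonal. So $X^{-\phi}$, $X_j^{-\phi}$ and $Y=X_jc_j^\phi$ change negligibly when $u_w$ is replaced by $u^e$. It remains to estimate the change in $K_j$, tested against $Y$.

Let $K=K(\Gamma_j,\phi)$, with $\phi$ on the segment between the two potentials. Take $|x_0|\le RL$ and $|y_0|\le dL/8$. Translating $\Gamma_j$ horizontally by $\pm1/L$ gives two nested sets. Their projections are conjugates of $K$ by $e^{\pm i(x-x_0)/L}$. Lemma 4.3(ii), averaged over horizontal $q$ with $|q|\le1/L$, yields
$$\|\min(|x-x_0|,L)\,Kv\|^2\le CL\,\|\langle z-z_0\rangle v\|^2.\tag{3.10}$$

The operator $\mathcal A=y-y_0+(x-x_0)\kappa_j'(D_y)$ commutes with $D_x-\kappa_j(D_y)$, and hence with $P_j$. Put $\mathcal E=\mathcal A^\phi-\mathcal A$. We have $|\partial_y\phi|\le C\lambda w^{-1}\langle x/L\rangle^{-2}$, so Schur's test at fixed $x$ and (4.1) give
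$$\|\mathcal Ev\|+\|\mathcal E^*v\|\lesssim w^{-1}\|\min(|x-x_0|,L)\,v\| .$$
By Lemma 4.3(iii) and (3.10),
$$\|\mathcal AKv\|^2\lesssim(1+L/w^2)\,\|\langle z-z_0\rangle v\|^2 .$$

Let $\vartheta(y/L)$ be a smooth cut-off, equal to $1$ for $|y|\ge dL/2$ and to $0$ for $|y|\le dL/4$. Put $v'=1_{|x|\le RL}\vartheta(y/L)Kv$. The bound on $\kappa_j'$ implies $\|\mathcal Av'\|\ge dL\|v'\|/16$. The commutator of $\mathcal A$ with $1_{|x|\le RL}\vartheta(y/L)$ is bounded uniformly in $L$. Hence
$$\int|u_w-u^e|\,(|Kv|^2+|v|^2)\lesssim\Bigl(\frac1{L^2}+\frac1{Lw^2}\Bigr)\|\langle z-z_0\rangle v\|^2 .$$

Write $Y=\int Y_{z_0}dz_0$, where $Y_{z_0}=X_j\vartheta_0(\cdot-z_0)c_j^\phi$ and $\vartheta_0\in C_c^\infty$ has integral $1$. The multiplier $s_j$ is bounded on polynomially weighted $L^2$ spaces. So Lemma 4.1 and (4.1) give
$$\int\|\langle z-z_0\rangle Y_{z_0}\langle z-z_0\rangle\|_1\,dz_0\lesssim Lw .$$
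Points $z_0$ outside the range considered above contribute negligibly. By Lemma 4.3(i), the change is $O(\lambda(w/L+1/w))$. This proves (3.9).

**Part 4: Factorisation along the edge.** Put $\phi_t=\lambda J+tv$ with $v=\lambda p_w(x)$. The following calculation also holds with $-\lambda$ in place of $\lambda$.

Fix $j$ and drop it from $\alpha,\beta,\nu$. The operator $A=X_j^{-\phi_t}=X_j^{-\lambda J}$ does not depend on $t$. It acts as a family of operators $A(x)$ on $L^2(\mathbb R_y)$.

Split $v=v_++\overline{v_+}$, where $v_+$ has spectrum in $\nu\xi\le0$. Multiplication by $e^{\pm tv_+}$ preserves $\operatorname{Ran}P_j$. Comparing ranges and kernels gives
$$\Pi_j(\phi_t)=e^{-tv_+}\Pi_j(\phi_0)e^{tv_+}.$$
Since $A$ and $\beta$ commute with $v_+$, it follows that
$$\partial_t\operatorname{tr}G_jAc_j=\operatorname{tr}\Pi_j(\phi_t)A\beta[v_+,\alpha].\tag{3.11}$$

Next, $\partial_t\operatorname{tr}PX^{-\phi_t}=-\frac12\operatorname{tr}[P,v]X^{-\phi_t}$. The commutator $[P,v]$ is supported within $1/w$ of $\partial\Gamma$. There, as in Part 2, $X^{-\phi_t}-X$ is negligible on $\operatorname{supp}(1-c)$. Using cyclicity of the trace,
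$$\partial_t\operatorname{tr}PX^{-\phi_t}\approx-\tfrac12\operatorname{tr}[P,v]X-\tfrac12\sum_j\operatorname{tr}P_j(A-X_j)\beta[v,\alpha].\tag{3.12}$$

Write $\alpha=\alpha_{\rm in}-\alpha_{\rm out}$. These two functions rise from $0$ to $1$ as $\nu(\xi-\xi_j)$ crosses $[-2r,-r]$ and $[r,2r]$ respectively. Let $q$ be $v$ or $v_+$. The range of $\beta[q,\alpha_{\rm in}]$ consists of functions with spectrum well inside $\Gamma_j$, and that of $\beta[q,\alpha_{\rm out}]$ of functions with spectrum well outside. By Lemma 4.4, the projections in (3.11) and in the last sum of (3.12) may be replaced by $1$ and $0$ on these two pieces.

The kernel of $[q,\alpha_{\rm in}]$ has diagonal $i\nu q'(x)/2\pi$. Also $\operatorname{tr}_yX_j(x)\beta=0$, because $\psi_\pm$ have zero mean in $y$. Put $a_j(x)=\operatorname{tr}_yA(x)\beta$. Adding (3.11) and (3.12) in (3.8) gives
$$W(\phi_1)-W(\phi_0)\approx-\tfrac12\operatorname{tr}[P,v]X+\sum_j\frac{i\nu_j}{2\pi}\int(v_+-\tfrac12v)'\,a_j\,dx .$$
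By the definition of $v_+$, we have $i\nu(v_+-\frac12v)'=\frac12|D_x|v$. Hence
$$W(\lambda u^e)-W(\lambda J)\approx-\tfrac12\operatorname{tr}[P,v]X+\frac1{4\pi}\int(|D_x|v)\sum_ja_j\,dx.\tag{3.13}$$

**Part 5: Evaluation.** Fix $x$ and put $A_\tau=X_j(x)^{-\tau\lambda J}$. Then
$$\partial_\tau\operatorname{tr}_yA_\tau\beta=\tfrac\lambda2\operatorname{tr}_yA_\tau[J,\beta].$$
Write $\beta$ as a difference of two rising steps. The commutator of $J$ with either step has kernel diagonal $i\partial_yJ/2\pi$. By Lemma 4.4, $A_\tau$ agrees with $\frac12(\psi+\sigma_j\tilde\psi)$ on the left transition, and with $\frac12(\psi-\sigma_j\tilde\psi)$ on the right one. The errors are negligible multiples of $|\omega(x)|$. Therefore
$$a_j(x)\approx\frac{i\sigma_j\lambda}{4\pi}\int\tilde\psi\,\partial_yJ\,dy .$$
Since $\hat h=-i\hat\rho\,'$, Parseval's identity gives
$$\int\tilde\psi\,\partial_yJ\,dy=\frac{\omega f}{2\pi}\int\operatorname{sgn}(\eta)\,(-i\hat\rho\,')\hat\rho\,d\eta=\frac{i\,\omega f}{2\pi}.$$
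By (3.4), $\sum_ja_j\approx-\chi(\Gamma)\lambda\,\omega f/4\pi^2$.

Add (3.13) for $\lambda$ and $-\lambda$, so that its first term cancels, and take twice the real part. Using (3.7) and (3.9),
$$S(\psi;u_w)=-\frac{\chi(\Gamma)\lambda^2}{4\pi^3}\int(|D_x|p_w)\,\omega f\,dx+O(\lambda).$$

A unit jump of $p$ at $x_i$ contributes $1/\pi(x-x_i)+O(w|x-x_i|^{-2})$ to $|D_x|p_w$ when $|x-x_i|\ge w$. It contributes $O(1/w)$ otherwise. The function $\omega f-1_I$ decays rapidly, on the scale $w$, away from the ends of $I$.

The jumps of $p$ at the ends of $I$ have size $\frac12$, and all other jumps lie at distance at least $L/C$ from $I$. Each convex end therefore contributes $(2\pi)^{-1}\log(L/w)+O(1)$ to the integral, and each concave end contributes the negative of this. The integral equals $(n_e/2\pi)\log(L/w)+O(1)$, which proves the lemma. ∎

## 4 Appendix: Operator estimates

### 4.1 Trace norms

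Let $\operatorname{Op}(a)$ have kernel $(2\pi)^{-2}\int e^{ik\cdot(z-z')}a(z,z',k)\,dk$. For scales $\ell=(\ell_1,\ell_2)$ with $\ell_i\ge1$, acting componentwise, and for even $N$, put
$$\|a\|_{\ell,N}=\sum_{|\alpha|\le13,\ |\beta|\le N+5}\frac1{\ell_1\ell_2}\int\Bigl\langle\frac{z-z'}\ell\Bigr\rangle^{-N}\bigl|(\ell\partial_{z,z'})^\alpha(\ell^{-1}\partial_k)^\beta a\bigr|\,dz\,dz'\,dk .$$

**Lemma 4.1.**

1. *We have $\|\operatorname{Op}(a)\|_1\le C_N\|a\|_{\ell,N}$.*
2. *If $\ell_1=\ell_2$, the same bound holds for $P^\perp\operatorname{Op}(a)P$ and $P\operatorname{Op}(a)P^\perp$, with an extra factor $\langle\ell_1E(k)\rangle^{-4}$ in the integral.*
3. *Let $V_0$ be a bounded multiplier vanishing within $2\delta$ of the $k$-support of $a$. Suppose that $a$ has frequencies at most $\delta$ in $x$ and $x'$. Then $\|V_0\operatorname{Op}(a)\|_1\le C\|\partial_ya\|_{\ell,N}$. The same holds for multipliers on the right, with $\partial_{y'}$, or on both sides.*

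We refer to these as parts (i)–(iii).

*Proof.* For (i), rescale to $\ell=(1,1)$. The trace norm of an operator on $L^2(\mathbb R^2)$ with Weyl symbol $b$ is at most $C\sum_{|\alpha|\le5}\int|\partial^\alpha b|$ (Dimassi and Sjöstrand, 1999, Theorem 9.4). Here
$$b(z,k)=(2\pi)^{-2}\iint e^{iu\cdot(k'-k)}a(z+u/2,z-u/2,k')\,du\,dk' .$$
Integrate by parts $N$ times in $k'$ and four times in $u$. This proves (i), using only nine derivatives in $z,z'$.

For (ii), decompose $a$ smoothly according to $\langle\ell_1E(k)\rangle\asymp2^n$. For large $n$, frequencies in $(z,z')$ smaller than $2^n/C\ell_1$ cannot move a momentum across $\partial\Gamma$. They may therefore be filtered out of the $n$th piece. The remainder is $2^{-4n}$ times a sum of convolutions of fourth scaled derivatives with normalised Schwartz kernels. These kernels have scale at most $C\ell_1$, so they respect the weight. Apply (i) and sum over $n$.

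For (iii), frequencies in $y$ smaller than $\delta/2$ do not contribute. After filtering them out, the amplitude is a convolution of $\partial_ya$ with a fixed integrable kernel that decays rapidly. To handle $yV_2(D)$, write it as $V_2(D)y+i(\partial_\eta V_2)(D)$. ∎

Suppose that $|\phi|\le2\lambda$, $|\nabla\phi|\le C\lambda/w$ and $\ell_i\le w/\mu$. Then
$$e^{|\phi(z)-\phi(z')|/2}\le C\langle(z-z')/\ell\rangle^{4/\varepsilon}.\tag{4.1}$$
Indeed, the left side is bounded when $|z-z'|\le w/(1+\lambda)$. Otherwise the bracket is at least $\mu/(1+\lambda)\ge e^{\varepsilon\lambda/2}/C$. Such factors are absorbed by increasing $N$, which costs no power of $\mu$.

**Lemma 4.2.** *We have $\operatorname{Op}(a)^\phi-\operatorname{Op}(a)=\operatorname{Op}(i\Phi_\phi\cdot\nabla_ka)$, where*
$$\Phi_\phi(z,z')=\tfrac12\int_0^1\!\!\int_0^1\nabla\phi(z'+\sigma(z-z'))\,e^{\tau(\phi(z)-\phi(z'))/2}\,d\sigma\,d\tau .$$
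*Suppose, in addition to the hypotheses of (4.1), that $|\partial^\alpha\phi|\le C_\alpha\lambda w^{-|\alpha|}\mathcal W$ for $\alpha\ne0$. Here $\mathcal W$ is bounded and varies at most polynomially on the scale $w$. Then, for $|\alpha|\le15$ and some $N_0=N_0(\varepsilon)$,*
$$|\partial^\alpha\Phi_\phi|\lesssim\lambda w^{-1-|\alpha|}\,\mathcal W(z)\,\langle(z-z')/\ell\rangle^{N_0}.$$
*For two such potentials, $\Phi_\phi-\Phi_{\phi'}$ obeys the same bound with any such weight $\mathcal W$ for $\phi-\phi'$.*

*Proof.* We have $e^{(\phi(z)-\phi(z'))/2}-1=(z-z')\cdot\Phi_\phi$. Integration by parts in $k$ gives the identity. The bounds follow by differentiating $\Phi_\phi$ and using (4.1). ∎

### 4.2 Weighted projections

Let $K_t$ be the orthogonal projection onto $Z_t\operatorname{Ran}P$, where $Z_t$ is invertible and strongly $C^1$. Differentiating $K_tZ_tP=Z_tP$ and $K_t^2=K_t$ gives
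$$\dot K_t=K_t^\perp\dot Z_tZ_t^{-1}K_t+\text{adjoint}.\tag{4.2}$$

**Lemma 4.3.** *Let $\Sigma\subset\mathbb R^2$ be measurable and $K=K(\Sigma,\phi)$.*

(i) *Let $K_t=K(\Sigma,\phi+t\delta)$ with $|\delta|\le C\lambda m$. Suppose that $\int m(|K_tv|^2+|v|^2)\le b\sum_i\|B_iv\|^2$ for $0\le t\le1$, where $B_1\ge1$. Then*
$$|\operatorname{tr}(K_1-K_0)Y|\le C'\lambda b\sum_{i,j}\|B_iYB_j^*\|_1 .$$

(ii) *Suppose that $\Sigma$ and $\Sigma+q$ both contain $\Sigma_-$ and lie in $\Sigma_+$. Put $K_\pm=K(\Sigma_\pm,\phi)$ and $U=e^{iq\cdot(z-z_0)}$. Then*
$$\|(U-1)Kv\|\le\langle v,(K_+-K_-)v\rangle^{1/2}+\|(U-1)v\| .$$

(iii) *Suppose that $e^{it\mathcal A}1_\Sigma(D)e^{-it\mathcal A}=1_{\Sigma(t)}(D)$ and that $\mathcal E=\mathcal A^\phi-\mathcal A$ is bounded. Then*
$$|\langle v,(K(\Sigma(t),\phi)-K)v\rangle|\le2|t|\,\|v\|\,(\|\mathcal Av\|+\|\mathcal E\|\,\|v\|).$$
*If $\Sigma(t)=\Sigma$ for all $t$, then $[\mathcal A,K]=K\mathcal E^*K^\perp-K^\perp\mathcal EK$.*

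*Proof.* (i) Put $B=(\sum B_i^*B_i)^{1/2}$. By (4.2) and the Cauchy–Schwarz inequality, $\|B^{-1}\dot K_tB^{-1}\|\le C'\lambda b$. Also $\|BYB\|_1\le\sum\|B_iYB_j^*\|_1$, since each $B_iB^{-1}$ is a contraction.

(ii) Both $K$ and $K_q=UKU^*=K(\Sigma+q,\phi)$ lie between $K_-$ and $K_+$. Their difference is therefore a contraction supported in $\operatorname{Ran}(K_+-K_-)$. Now use $(U-1)Kv=(K_q-K)v+K_q(U-1)v$.

(iii) Apply (4.2) to $Z_t=e^{-it\mathcal A}e^{\phi/2}e^{it\mathcal A}$. The associated projection is $e^{-it\mathcal A}K(\Sigma(t),\phi)e^{it\mathcal A}$, and $\dot Z_tZ_t^{-1}=ie^{-it\mathcal A}\mathcal Ee^{it\mathcal A}$. Both statements follow. ∎

### 4.3 Localisation in momentum

Assume that $w_2\le w\le L$ and $\lambda\le10\mathcal L$. Call $A$ *local* if $\tau\mapsto e^{i\tau\cdot D}Ae^{-i\tau\cdot D}$ extends holomorphically to $|\operatorname{Im}\tau|\le\mathcal L^{9/8}$, with norm at most a power of $L$. Products of local operators are local. So are bounded Fourier multipliers, and functions bounded by a power of $L$ with spectrum in $|k|\le2/w$.

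**Lemma 4.4.** *Let $\phi$ be real, with $|\phi|\le2\lambda$ and spectrum in $|k|\le2/w$. Let $\Omega$ be a fixed compact set of momenta, and $\mathcal N$ a fixed neighbourhood of it.*

(i) *The operators $e^{\pm\phi/2}$ and $\Pi(\Sigma,\phi)$ are local, for every $\Sigma$.*

(ii) *If $A$ is local, then $(1-1_{\mathcal N})A1_\Omega$ is negligible in operator norm.*

(iii) *If $\Sigma\cap\mathcal N=\Sigma'\cap\mathcal N$, then $(\Pi(\Sigma,\phi)-\Pi(\Sigma',\phi))1_\Omega$ is negligible in operator norm.*

*Proof.* (i) Bernstein's inequality gives $|\phi(z+\tau)-\phi(z+\operatorname{Re}\tau)|\le C\lambda\mathcal L^{9/8}/w\le\frac12$. Hence $\operatorname{Re}e^{\phi(\cdot+\tau)}\ge L^{-C}$. Its compression to any subspace therefore has an inverse of norm at most $L^C$.

(ii) Suppose that two sets of momenta are separated by a strip of width $\delta$. Taking $\operatorname{Im}\tau$ normal to the strip bounds the corresponding block of $A$ by $L^C\exp(-\delta\mathcal L^{9/8})$. Cover $\Omega$ by finitely many small discs. For each disc, cover the complement of $\mathcal N$ by four half-planes separated from it.

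(iii) Use primes for operators associated with $\Sigma'$. Let $v=1_\Omega v$ and $u=\Pi v$. By (ii), $u$ and $e^\phi(u-v)$ have spectrum in $\mathcal N$ up to negligible errors. Thus $P'u\approx u$ and $P'e^\phi(u-v)\approx Pe^\phi(u-v)=0$. It follows that $\Pi'v\approx\Pi'u\approx u$. ∎

**Remark.** In §3.5 the operators $X\langle z\rangle^N$ and $X_j\langle z\rangle^N$ have norms bounded by powers of $L$. For $\vartheta\in C_c^\infty$ and large $N$, the operator $\langle z\rangle^{-N}\vartheta(D)$ lies in the Schatten class of order $1/2$. The operators discarded there thus have $\|\cdot\|_{1/2}$ bounded by a power of $L$. The inequality $\|A\|_1^2\le\|A\|\,\|A\|_{1/2}$ shows that they are negligible in trace norm as well.
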